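\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\Rf}{\mathrm{Ref}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{weight}}
\newcommand{\ii}{\mathrm i}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newenvironment{note}[1]{\par\medskip\noindent{\bf #1}\ \slshape}{\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof.}\ }

\begin{document}

\title{Hecke Algebra Actions on the Coinvariant Algebra\\ of a Finite Coxeter Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The action of a finite Coxeter group on its coinvariant algebra is deformed to an action of the Hecke algebra, with arbitrary parameters. We prove a single formula for the graded character, valid in all types and for all conjugacy classes, in terms of the rotation angles of group elements. In types $B$ and $D$ we construct integral operators and evaluate the formula in closed form.
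\end{abstract}

\section{Introduction}

\noindent{\bf 1.1.}
Let $(W,S)$ be a finite Coxeter system, realized as a reflection group on an $n$-dimensional Euclidean space $V$. Let $P$ be the ring of complex polynomial functions on $V$, and $I$ the ideal generated by the homogeneous invariants of positive degree. The {\it coinvariant algebra} is $P/I=\bigoplus_k R^k$. The Schubert classes $\Sch_w$ with $\ell(w)=k$ form a basis of $R^k$.

For $W=S_n$, Adin, Postnikov and Roichman [APR1] deformed the action on $P/I$ to a Hecke algebra action, using the operators
\[
\partial_ix_i-qx_i\partial_i=1+(x_{i+1}-qx_i)\partial_i ,\tag{1.1}
\]
where $\partial_i$ is the divided difference. Their main theorem writes the character of $R^k$ as a sum of weights over the permutations of length $k$. They asked for an extension to other Weyl and Coxeter groups [APR1, \S7.4]. For $q=1$ they obtained one on the classes that meet a parabolic product of symmetric groups, and asked for its $q$-analogue [APR2]. Later work treats all classes of type $B$ at $q=1$ [AAER], and further quotients of $P$ in type $A$ [HRS].

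This paper treats all finite Coxeter groups, all parameters and all conjugacy classes.

\medskip
\noindent{\bf 1.2.}
Let $\Rf$ be the set of reflections of $W$, and $\alpha_r\in V^*$ the positive root of $r\in\Rf$. Take indeterminates $h_r$, one for each conjugacy class of reflections, and put $K:=\C[[h]]$ and $q_r:=e^{h_r}$. Let $\HH$ be the Hecke algebra over $K$, normalized by $(T_s-1)(T_s+q_s)=0$.

A {\it deformation} is a degree-preserving action of $\HH$ on $K\otimes P$ which reduces to the natural action of $W$ at $h=0$. We call it {\it admissible} if
\begin{itemize}
\item[(A1)] it commutes with multiplication by the invariants $P^W$;
\item[(A2)] each $T_s$ fixes every $s$-invariant polynomial.
\end{itemize}
The action (1.1) is admissible.

\begin{note}{Theorem A.}
Every finite Coxeter group has an admissible action. It is unique up to conjugation by a degree-preserving $P^W$-linear automorphism. For equal parameters it can be chosen polynomial in $q^{1/2}$. In type $B$, with parameters $q$ and $Q$, it can be chosen over $\Z[q^{\pm1},Q]$.
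\end{note}

\noindent{\bf 1.3.}
By (A1), an admissible action descends to each $R^k$. Denote its character by $\chi^k$.

For $u\in W$ and $r\in\Rf$, define the {\it angle} $\theta_u(r)$ to be the least $\theta\in[0,1)$ such that $\alpha_r$ does not vanish on the $e^{2\pi\ii\theta}$-eigenspace of $u$ in $V_\C$. Define $\Omega_u\in KW$ and $p_u(x)\in K$ by
\[
\Omega_u:=\sum_{r\in\Rf}\theta_u(r)\,h_r\,(1-r),\qquad
u\,e^{\Omega_u}=\sum_{x\in W}p_u(x)\,x .\tag{1.2}
\]
Each $p_u(x)$ is a finite combination of powers of the parameters (Claim 4.5). Let $\langle\ ,\ \rangle$ be the bilinear form for which the Schubert basis is orthonormal, and set
\[
\wt^u_q(w):=\sum_{x\in W}p_u(x)\,\langle x\Sch_w,\Sch_w\rangle .\tag{1.3}
\]

\begin{note}{Theorem B.}
Let $u$ have minimal length in its conjugacy class. Then, for all $k\ge0$,
\[
\chi^k(T_u)=\tr\bigl(u\,e^{\Omega_u}\mid R^k\bigr)=\sum_{\ell(w)=k}\wt^u_q(w).
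\]
Equivalently, if $d_1,\dots,d_n$ are the degrees of $W$, then
\[
\sum_k\chi^k(T_u)\,t^k=\sum_{x\in W}p_u(x)\,\frac{\prod_i(1-t^{d_i})}{\det(1-tx)} .
\]
\end{note}

These values determine $\chi^k$. On the classes considered in [APR2] the sum reduces to the weights of [APR1] (Corollary 4.6). This gives the requested $q$-analogue and, for $W=S_n$, the original formula. Theorem 6.1 evaluates the sum on every class of types $B$ and $D$. In fact we prove
\[
\chi_q(T_u)=\chi\bigl(u\,e^{\Omega_u}\bigr)\tag{1.4}
\]
for every character $\chi$ of $W$ and the corresponding character $\chi_q$ of $\HH$.

\smallskip
\noindent{\bf Remark.}
That $W$-modules deform abstractly is classical. Our uniform actions are built on the monodromy isomorphism [BMR] and on Lusztig's isomorphism [Lu1].

For regular elements, (1.4) is a formula of Brou\'e and Michel [BM]; see also [Ge]. In type $A$, Starkey's rule [GP, Theorem 9.2.11] is an identity of the same kind, and Shoji [Sh] extended it to Ariki--Koike algebras. For a general class, Geck and Michel [GM] determined the eigenvalues of a {\it power} of $T_u$. He and Nie [HN] explained their result by ordering the eigenspaces of $u$ by angle, and we borrow that idea. To our knowledge, (1.4) has not appeared for general classes.

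\medskip
\noindent{\bf 1.4.}
Section 2 collects the results that we quote. Admissible actions are constructed in Section 3, and Theorem B is proved in Section 4. Section 5 gives the integral operators of types $B$ and $D$, and Section 6 their characters. Section 7 corrects the treatment of the second action in [APR1], extends the trace formula to complex reflection groups, and lists what remains open.

\section{Preliminaries}

\subsection{The Hecke Algebra}

The algebra $\HH$ has generators $T_s$ $(s\in S)$, subject to the braid relations and to
\[
T_s^2=(1-q_s)T_s+q_s .\tag{2.1}
\]
It is free over $K$, with the usual basis $\{T_w\}$. Actions defined over $\Z[q^{\pm1},Q]$ or $\Q[q^{1/2}]$ are viewed over $K$ by extension of scalars.

\begin{note}{Theorem 2.1.} {\rm [GP, Theorem 3.2.9 and \S8.2]}
If $u,u'$ have minimal length in the same conjugacy class, then every character of $\HH$ takes the same value at $T_u$ and $T_{u'}$. For each $w\in W$ there is a $\Z[q_s]$-linear combination of such elements $T_u$ on which every character takes the same value as at $T_w$.
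\end{note}

\subsection{Schubert Classes and the Coinvariant Algebra}

For the facts in this subsection see [BGG] and [Hi]. The operator $\partial_s:=\alpha_s^{-1}(1-s)$ sends $\Sch_w$ to $\Sch_{ws}$ if $\ell(ws)<\ell(w)$, and to $0$ otherwise. Thus the classes $\Sch_w$ with $\ell(ws)>\ell(w)$ form a basis of the $s$-invariants in $P/I$. If $\ell(ws)<\ell(w)$ then
\[
s\Sch_w=-\Sch_w-\sum_{r\ne s,\ \ell(wsr)=\ell(w)}\alpha_s(\alpha_r^\vee)\,\Sch_{wsr},\tag{2.2}
\]
the sum being over reflections $r$. Hence the numbers $\langle x\Sch_w,\Sch_w\rangle$ in (1.3) are sums over closed walks on the elements of length $\ell(w)$.

As a graded $W$-module, $P\cong P^W\otimes P/I$. Consequently
\[
\sum_k\tr(x\mid R^k)\,t^k=\frac{\prod_i(1-t^{d_i})}{\det(1-tx)}\qquad(x\in W).\tag{2.3}
\]
For $x=1$ this is $W(t):=\sum_w t^{\ell(w)}$.

\subsection{Braids and Monodromy}

Let $X$ be the complement of the reflecting hyperplanes in $V_\C$, and let $C\subset V$ be the fundamental chamber. Since $C+\ii V$ is a convex subset of $X$, a path in $X$ from $z\in C+\ii V$ to $xz$ $(x\in W)$ defines an element of the braid group $\pi_1(X/W)$. This is the Artin group of $W$ [Br]. Its generator $\mathbf s$ passes from $C$ to $sC$ by a half-turn around the wall, with $\arg\alpha_s$ increasing. We use the following standard description; see [De].

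\begin{note}{Fact 2.2.}
Suppose that the real part of such a path crosses the hyperplanes transversally and one at a time, visiting the chambers $C,s_1C,\dots,s_1\cdots s_lC$. If at each crossing the argument of the corresponding root is increasing, then the path represents $\mathbf s_1\cdots\mathbf s_l$.
\end{note}

Consider the $W$-equivariant form
\[
\omega:=\frac1{2\pi\ii}\sum_{r\in\Rf}h_r(1-r)\,\frac{d\alpha_r}{\alpha_r}.
\]
For a path $\gamma:[0,1]\to X$ from a point $z$ to $xz$, solve $Y'=Y\,\omega(\gamma')$, $Y(0)=1$ in the group algebra, and put $\Phi(\gamma):=Y(1)\,x$. The coefficients of $\Phi(\gamma)$ are entire functions of $h$, which we also regard as elements of $K$.

\begin{note}{Theorem 2.3.} {\rm [BMR, \S4]}
The element $\Phi(\gamma)$ depends only on the homotopy class of $\gamma$, and moving the initial point $z$ replaces it by a conjugate. For a fixed base point in $C$, the assignment $T_s\mapsto\Phi(\mathbf s)$ defines an algebra homomorphism $\Phi:\HH\to KW$.
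\end{note}

At $h=0$ we have $\Phi(T_w)=w$. Since $K$ is local, $\Phi$ is an isomorphism. For a character $\chi$ of $W$, put $\chi_q:=\chi\circ\Phi$.

\section{Admissible Actions}

\begin{note}{Lemma 3.1.}
Let $M$ be a finite-dimensional $W$-module, and let $\rho$ be an action of $\HH$ on $K\otimes M$ which reduces to $M$ at $h=0$. Then $\rho$ is conjugate to the action through $\Phi$, by an operator that reduces to the identity.
\end{note}

\pf Put $\sigma:=\rho\circ\Phi^{-1}$ and $G:=|W|^{-1}\sum_{x\in W}\sigma(x)x^{-1}$. Then $\sigma(y)G=Gy$ for all $y\in W$. At $h=0$ the operator $G$ is the identity, so it is invertible. \qed

Apply this to each homogeneous component of $P$. If $\rho$ satisfies (A1), then $G$ is $P^W$-linear. This proves the uniqueness in Theorem A, and shows that
\[
\chi^k(T)=\tr\bigl(\Phi(T)\mid R^k\bigr)\qquad(T\in\HH).\tag{3.1}
\]

\begin{note}{Theorem 3.2.}
An admissible action exists. Under any admissible action,
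\[
T_s\Sch_w=\begin{cases}
\Sch_w,&\text{if }\ell(ws)>\ell(w);\\[2pt]
-q_s\Sch_w+\sum\limits_{\ell(zs)>\ell(z)=\ell(w)}a^s_{w,z}\Sch_z,&\text{if }\ell(ws)<\ell(w),
\end{cases}
\]
for suitable $a^s_{w,z}\in K$.
\end{note}

\pf For $w\in W$ let $J(w):=\{s:\ell(sw)<\ell(w)\}$, and let $d$ be the shortest element of $W_{J(w)}w$. Define
\[
b_w:=\sum_{y\in W_{J(w)}}q_y^{-1}T_{yd},
\]
where $q_y$ is the product of the parameters along a reduced word for $y$. Pairing $y$ with $sy$ and using (2.1) gives $T_sb_w=b_w$ for $s\in J(w)$.

The reduction $\bar b_w\in\C W$ is $w$ plus shorter elements, so the $\bar b_w$ form a basis of $\C W$. The $|W|/2$ of them with $s\in J(w)$ lie in $(1+s)\C W$, and therefore span it. Let $\psi:KW\to KW$ be the linear map $\bar b_w\mapsto\Phi(b_w)$. It reduces to the identity, and left multiplication by $\Phi(T_s)$ fixes $\psi((1+s)KW)$ pointwise. Put
\[
g:=\frac1{|W|}\sum_{x\in W}\psi(x)x^{-1}.
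\]
Then $g$ reduces to $1$, and $g(1+s)=|W|^{-1}\sum_x\psi((1+s)x)\,x^{-1}$. Hence
\[
g^{-1}\Phi(T_s)g\,(1+s)=1+s .
\]
Let $T\in\HH$ act on $K\otimes P$ as the element $g^{-1}\Phi(T)g$ of $KW$. This is a deformation satisfying (A1), and the last equation is (A2).

Now take any admissible action. By (A2), $T_s$ fixes the $s$-invariants in $K\otimes R^k$. On the quotient by these invariants $T_s$ reduces to $-1$, so $T_s-1$ is invertible there. By (2.1), $T_s$ acts on the quotient as $-q_s$. \qed

For equal parameters there are explicit operators. Put $v:=q^{1/2}$, and normalize the Kazhdan--Lusztig basis [KL] so that
\[
T_sC_w=\begin{cases}C_w,&\text{if }sw<w;\\
-qC_w+v\sum_{sz<z}\mu(z,w)C_z,&\text{if }sw>w,\end{cases}\tag{3.2}
\]
with integers $\mu(z,w)$. At $v=1$ this is a basis of $\Q W$. In this basis, let $L_x$ be the matrix of left multiplication by $x\in W$, and let $\Pi_s$ be the coordinate projection onto the span of $\{C_w:sw<w\}$. Define
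\[
\pi_s:=\frac1{|W|}\sum_{x\in W}\tr(\Pi_sL_{x^{-1}})\,x\ \in\ \tfrac1{|W|}\Z W.
\]

\begin{note}{Theorem 3.3.}
The operators $A_s:=v\,s+v(1-v)+(1-v)^2\pi_s$ define an admissible action.
\end{note}

\pf Let $L_s(v)$ be the matrix (3.2). Comparing entries gives
\[
L_s(v)=vL_s+v(1-v)+(1-v)^2\Pi_s .\tag{3.3}
\]
These matrices, and those of right multiplication, are block triangular with respect to the two-sided cells. Let $\mathcal E$ be the direct sum of the corresponding subquotients of $\Q W$. By semisimplicity, $\mathcal E\cong\Q W$ as a bimodule.

Lusztig's theorem states that on $\mathcal E$ the left action with parameter $v$ commutes with the right action with an independent parameter. See [Lu1] for Weyl groups; in general this is property P15 of [Lu2, Chapter 15], which holds by [EW]. In particular $L_s(v)$ commutes with the right action of $W$ on $\mathcal E$. It therefore acts as a unique element of $\Q[v]W$, and these elements satisfy the Hecke relations.

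At $v=0$ we obtain an element $\pi$ acting as $\Pi_s$. Its coefficient at $x$ is $|W|^{-1}\tr(\pi x^{-1}\mid\mathcal E)=|W|^{-1}\tr(\Pi_sL_{x^{-1}})$. Thus $\pi=\pi_s$, and by (3.3) $L_s(v)$ acts as $A_s$. Finally, $\Pi_s(1+L_s)=1+L_s$ by (3.2). So $\pi_s(1+s)=1+s$, and hence $A_s(1+s)=1+s$. \qed

\section{Characters of Admissible Actions}

Fix $u\in W$. Let $e^{2\pi\ii\theta_j}$, with $0\le\theta_1<\dots<\theta_m<1$, be its distinct eigenvalues, and let $V_j\subseteq V_\C$ be the eigenspaces. Complex conjugation exchanges the eigenspaces of angles $\theta$ and $1-\theta$, and the roots are real. Hence $\theta_u(r)\le\frac12$ for all $r$. Also
\[
\Omega_{yuy^{-1}}=y\,\Omega_u\,y^{-1}\qquad(y\in W).\tag{4.1}
\]

Choose $z_j\in V_j$ so that $\operatorname{Re}\alpha_r(z_j)\ne0$ whenever $\alpha_r$ does not vanish on $V_j$. This excludes only finitely many proper real subspaces. For $\varepsilon>0$ consider the path
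\[
\gamma_\varepsilon(\tau):=\sum_{j=1}^m\varepsilon^j\,e^{2\pi\ii\theta_j\tau}z_j\qquad(0\le\tau\le1).
\]
It satisfies $\gamma_\varepsilon(1)=u\gamma_\varepsilon(0)$. If $\theta_u(r)=\theta_j$ then, as $\varepsilon\to0$,
\[
\varepsilon^{-j}\alpha_r(\gamma_\varepsilon(\tau))\longrightarrow e^{2\pi\ii\theta_j\tau}\alpha_r(z_j)
\quad\text{in }C^1[0,1].\tag{4.2}
\]
In particular $\gamma_\varepsilon$ lies in $X$ for all small $\varepsilon$. We first compute its monodromy, and then identify the braid it represents.

\begin{note}{Lemma 4.1.}
For small $\varepsilon$ and every character $\chi$ of $W$,
$\chi(\Phi(\gamma_\varepsilon))=\chi(u\,e^{\Omega_u})$.
\end{note}

\pf Both sides are entire in $h$, so we may give $h$ a numerical value. By (4.2), the logarithmic derivative of $\alpha_r(\gamma_\varepsilon(\tau))$ tends uniformly to $2\pi\ii\,\theta_u(r)$. Hence $\omega(\gamma_\varepsilon')$ tends uniformly to the constant $\Omega_u$, and $\Phi(\gamma_\varepsilon)\to e^{\Omega_u}u$.

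On the other hand, the paths $\gamma_\varepsilon$ form a homotopy through paths from a point to its image under $u$. By Theorem 2.3, $\chi(\Phi(\gamma_\varepsilon))$ is independent of $\varepsilon$. It therefore equals its limit. \qed

\begin{note}{Lemma 4.2.}
There is a conjugate $u'$ of $u$ such that $\chi_q(T_{u'})=\chi(u\,e^{\Omega_u})$ for all $\chi$, and
$\ell(u')=2\sum_r\theta_u(r)$.
\end{note}

\pf Let $\theta_u(r)=\theta_j$, and let $f_r(\tau)$ be the real part of the limit in (4.2). By the choice of $z_j$, $f_r(0)\ne0$. Also $f_r(1)=\operatorname{Re}\alpha_r(uz_j)\ne0$, because $\alpha_r\circ u$ is a root which does not vanish on $V_j$. If $\theta_j=0$ then $f_r$ is constant. Otherwise its zeros are simple and $1/(2\theta_j)\ge1$ apart, so it has at most one zero in $[0,1]$.

Hence, for small $\varepsilon$, the real part of $\gamma_\varepsilon$ starts and ends inside chambers and crosses each hyperplane at most once. Each crossing is transversal, and the argument of the root is increasing there. A $C^1$-small perturbation with fixed endpoints keeps these properties and makes the crossings occur one at a time.

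Let $yC$ be the initial chamber and put $u':=y^{-1}uy$. The real part of $y^{-1}\gamma_\varepsilon$ follows a gallery from $C$ to $u'C$ that crosses no hyperplane twice. This gallery corresponds to a reduced word for $u'$. By Fact 2.2, $\Phi(T_{u'})$ is conjugate to $\Phi(y^{-1}\gamma_\varepsilon)=y^{-1}\Phi(\gamma_\varepsilon)y$. Lemma 4.1 now gives the first assertion.

For the second, take the sign character and equal parameters. The two sides become $(-q)^{\ell(u')}$ and $\pm q^{2\sum_r\theta_u(r)}$. \qed

The next lemma shows that $u'$ has minimal length. The resulting length formula is contained in [HN]. We give a short proof by the classical Sturm--Hurwitz argument on sign changes.

\begin{note}{Lemma 4.3.}
For every $u\in W$, $\ell(u)\ge2\sum_r\theta_u(r)$.
\end{note}

\pf Let $d$ be the order of $u$, and fix $z\in C$. For $r\in\Rf$, let $N_r$ be the number of sign changes in the cyclic sequence of nonzero real numbers $a_j:=\alpha_r(u^jz)$, $j\in\Z/d$. Exactly $\ell(u)$ hyperplanes separate $u^jz$ from $u^{j+1}z$, so $\sum_rN_r=d\,\ell(u)$. It suffices to prove $N_r\ge2d\,\theta_u(r)$, and we may assume $\theta_u(r)>0$.

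Expand $z$ in eigenvectors of $u$. This writes $a_j$ as a combination of the sequences $e^{2\pi\ii\theta j}$ with $d\theta\in\Z$ and $\theta_u(r)\le\theta\le1-\theta_u(r)$. Therefore
\[
\sum_{j\in\Z/d}a_j\,e^{2\pi\ii bj/d}=0\qquad\text{for all integers $b$ with }|b|<d\,\theta_u(r).\tag{4.3}
\]
Write $N_r=2p$, with sign changes between $j_c$ and $j_c+1$ for $1\le c\le2p$. The function
\[
f(j):=\prod_{c=1}^{2p}\sin\frac{\pi(j-j_c-\frac12)}{d}
\]
is a combination of the $e^{2\pi\ii bj/d}$ with $|b|\le p$. It has no integer zeros, and it changes sign exactly where $a_j$ does. Thus $\sum_ja_jf(j)\ne0$, and (4.3) forces $p\ge d\,\theta_u(r)$. \qed

\begin{note}{Theorem 4.4.}
The identity $\chi_q(T_u)=\chi(u\,e^{\Omega_u})$ holds for all characters $\chi$ of $W$ if and only if $u$ has minimal length in its conjugacy class.
\end{note}

\pf The sum $\sum_r\theta_u(r)$ depends only on the class of $u$. By Lemmas 4.2 and 4.3, the element $u'$ has minimal length in this class. If $u$ also does, then $\chi_q(T_u)=\chi_q(T_{u'})$ by Theorem 2.1, and Lemma 4.2 gives the identity. Conversely, the identity for the sign character implies $\ell(u)=\ell(u')$. \qed

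\noindent{\bf Proof of Theorem B.} By (3.1) and Theorem 4.4, $\chi^k(T_u)=\tr(u\,e^{\Omega_u}\mid R^k)$. Evaluate this trace in the Schubert basis to get the first formula, and by (2.3) to get the second. \qed

The exponential can be written as a finite sum. Put $\theta_0:=0$ and
\[
D_j:=\sum_{\theta_u(r)\ge\theta_j}(1-r)\qquad(1\le j\le m).
\]
Towers of such elements are also used in [CD], to count reflection factorizations.

\begin{note}{Claim 4.5.}
For equal parameters,
\[
e^{\Omega_u}=\prod_{j=1}^m\ \sum_{b=0}^{2|\Rf|}\binom{D_j}{b}\bigl(q^{\theta_j-\theta_{j-1}}-1\bigr)^b .
\]
In general there is one such product for each conjugacy class of reflections, with the sums $D_j$ restricted to that class.
\end{note}

\pf The reflections occurring in $D_j$ are those of the pointwise stabilizer $W_j$ of $V_1+\dots+V_{j-1}$. So $D_j$ is central in $\C W_j$. The groups $W_j$ are nested, and therefore the $D_j$ commute.

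On an irreducible $W_j$-module with character $\psi$, the element $D_j$ acts by $\sum_r(1-\psi(r)/\psi(1))$. This is a rational algebraic integer in $[0,2|\Rf|]$. Since $\Omega_u=h\sum_j(\theta_j-\theta_{j-1})D_j$, the binomial theorem gives the formula. The same argument applies to each class of reflections. \qed

We now recover the weights of [APR1]. For a permutation $\pi\in S_d$, let $m_q(\pi):=(-q)^a$ if $\pi(1)>\dots>\pi(a+1)<\dots<\pi(d)$ for some $a\ge0$, and let $m_q(\pi):=0$ otherwise.

\begin{note}{Corollary 4.6.}
Let $W_J=S_{\mu_1}\times\dots\times S_{\mu_l}$ be a standard parabolic subgroup of $W$, whose factors have parameters $q_1,\dots,q_l$. Let $u$ be a product of the generators in $J$, each taken once. Write each $w\in W$ as $w'\,(w_1\times\dots\times w_l)$, with $w'$ shortest in $wW_J$. Then
\[
\chi^k(T_u)=\sum_{\ell(w)=k}\ \prod_{i=1}^lm_{q_i}(w_i).
\]
\end{note}

\pf If $r\notin W_J$ then $\alpha_r$ does not vanish on the fixed space of $W_J$, so $\theta_u(r)=0$. If $r\in S_{\mu_i}$ then $\theta_u(r)=1/\mu_i$, because the $e^{2\pi\ii/d}$-eigenvector of a $d$-cycle has distinct coordinates. Thus equality holds in Lemma 4.3, and $u$ has minimal length.

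The element $u\,e^{\Omega_u}$ is the product of the corresponding elements of the factors. By Theorem B, the series $\sum_k\chi^k(T_u)t^k$ is the product of the series of the factors, times $W(t)/W_J(t)=\sum_{w'}t^{\ell(w')}$. It remains to treat a $d$-cycle in $S_d$.

The irreducible characters that do not vanish on a $d$-cycle are the exterior powers $\Lambda^a$ of the reflection representation, with value $(-1)^a$. On $\Lambda^a$ the element $\sum_r(1-r)$ acts by $ad$, so $e^{\Omega_u}$ acts by $q^a$. The graded multiplicity of $\Lambda^a$ in the coinvariant algebra is $e_a(t,\dots,t^{d-1})$ [So]. The series is therefore
\[
\prod_{j=1}^{d-1}(1-qt^j).\tag{4.4}
\]
A permutation with $m_q(\pi)=(-q)^a$ is determined by the set $\{\pi(1),\dots,\pi(a)\}\subseteq\{2,\dots,d\}$, and has length $\sum_{i\le a}(\pi(i)-1)$. So (4.4) equals $\sum_\pi m_q(\pi)t^{\ell(\pi)}$. \qed

\section{Integral Operators of Types $B$ and $D$}

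Let $W=B_n$, generated by the sign change $s_0$ of $x_1$, with parameter $Q$, and by the transpositions $s_1,\dots,s_{n-1}$, with parameter $q$. The invariants are the symmetric polynomials in $y_i:=x_i^2$. We say that a polynomial has {\it parity} $\epsilon\in\{0,1\}^n$ if it is $x^\epsilon$ times a polynomial in $y$.

For $F$ of parity $\epsilon$ and $1\le i<n$, define
\[
A_iF:=\begin{cases}
F+(y_{i+1}-qy_i)\dfrac{F-s_iF}{y_i-y_{i+1}},&\text{if }\epsilon_i=\epsilon_{i+1};\\[8pt]
q\,s_iF,&\text{if }\epsilon_i<\epsilon_{i+1};\\[2pt]
(1-q)F+s_iF,&\text{if }\epsilon_i>\epsilon_{i+1}.
\end{cases}\tag{5.1}
\]
This combines the two actions of [APR1]. It is (1.1) in the variables $y$, and it is their ``randomized'' rule on the parities, with even ranked above odd.

Let $a$ be the number of zeros in $\epsilon$, and let $d\in S_n$ be the shortest permutation carrying $(0^a,1^{n-a})$ to $\epsilon$. If $\epsilon_1=1$ then $d=d's_1\cdots s_a$, where $d'$ fixes $1$ and the lengths add. Define
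\[
A_0F:=\begin{cases}F,&\text{if }\epsilon_1=0;\\
-Q\,q^{-\ell(d')}A_{d'}A_1^{-1}\cdots A_a^{-1}(d^{-1}F),&\text{if }\epsilon_1=1,\end{cases}\tag{5.2}
\]
where $A_{d'}$ is the product of the $A_i$ along a reduced word for $d'$. Compare the operator of Sakamoto and Shoji on tensor space [SS], and the induced modules of [DJ].

\begin{note}{Theorem 5.1.}
The operators $A_0,\dots,A_{n-1}$ define an admissible action of type $B_n$, with coefficients in $\Z[q^{\pm1},Q]$.
\end{note}

\pf Work over $\Z[q^{\pm1},Q^{\pm1}]$. Let $\widehat\HH$ be the affine Hecke algebra obtained by omitting the quadratic relation for $T_0$ and keeping $T_0$ invertible. The elements $Y_1:=T_0$ and $Y_{i+1}:=T_iY_iT_i$ commute. The $Y_j^{\pm1}$ and the $T_i$ with $i\ne0,a$ generate a subalgebra $\widehat\HH_a\otimes\widehat\HH_{n-a}$, in whose second factor $Y_{a+1}$ plays the role of $T_0$. By the Bernstein basis, $\widehat\HH$ is a free right module over this subalgebra. A basis is $\{T_d\}$, where $d$ runs over the shortest representatives of $S_n/(S_a\times S_{n-a})$.

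Let $M_a$ be the space of polynomials of parity $(0^a,1^{n-a})$. Make it a module over the subalgebra as follows. Each $T_i$ acts by (1.1) in the variables $y$. The element $Y_1$ acts as $1$ if $a>0$, and $Y_{a+1}$ acts as $-Qq^a$ if $a<n$. Induce to $\widehat\HH$ and sum over $a$. Identify the result with the polynomial ring by
\[
T_d\otimes f\longmapsto q^{\ell(d)}\,d(f).
\]

Let $i\ge1$. If $\epsilon_i=\epsilon_{i+1}$, then $T_iT_d=T_dT_j$ with $d(j)=i$. If $\epsilon_i<\epsilon_{i+1}$, then $T_iT_d=T_{s_id}$. Otherwise $T_iT_d=(1-q)T_d+qT_{s_id}$. Thus $T_i$ acts by (5.1).

If $\epsilon_1=0$, then $d$ fixes $1$ and $T_d$ commutes with $T_0$. If $\epsilon_1=1$, then
\[
T_0T_d=T_{d'}T_1^{-1}\cdots T_a^{-1}Y_{a+1}.
\]
Thus $T_0$ acts by (5.2). This proves all the relations except the quadratic relation for $A_0$.

For that relation, expand
\[
q^aT_1^{-1}\cdots T_a^{-1}=(T_1+q-1)\cdots(T_a+q-1).
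\]
The term $T_1\cdots T_a$ contributes $-QF$ to $A_0F$. Every other term omits some $T_j$. It can be written as a product of generators of index greater than $j$, times a product of generators of index less than $j$. The latter product preserves $M_a$. The former product and $T_{d'}$ preserve the parity of $x_1$. Hence $(A_0+Q)F$ is even in $x_1$, and $(A_0-1)(A_0+Q)=0$.

The operators preserve degree and reduce to the $s_i$ at $q=Q=1$. They commute with symmetric polynomials in $y$, by (5.1) and (5.2). Property (A2) is clear for $A_0$ and in the first case of (5.1). If $\epsilon_i<\epsilon_{i+1}$, then $A_i(F+s_iF)=q\,s_iF+(1-q)s_iF+F=F+s_iF$. \qed

This completes the proof of Theorem A.

\begin{note}{Corollary 5.2.}
For $Q=1$, the operators $A_0A_1A_0,A_1,\dots,A_{n-1}$ induce an action over $\Z[q^{\pm1}]$ of the Hecke algebra of type $D_n$ on the coinvariant algebra of type $D_n$. Its character in degree $k$ is $\chi^k$.
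\end{note}

\pf For $Q=1$ we have $A_0^2=1$, and these operators satisfy the relations of type $D_n$ [GP, \S10.4]. The ideal of type $D_n$ is generated by that of type $B_n$ and by $x_1\cdots x_n$. The multiples of $x_1\cdots x_n$ form the sum of the modules induced from the submodules $y_1\cdots y_aM_a\subseteq M_a$. So the ideal is stable, and Lemma 3.1 identifies the character. \qed

\section{Characters of Types $B$ and $D$}

Put $g_0(t):=1/(1-q)$ and, for $d\ge1$,
\[
g_d(t):=\frac{(1-qt)\cdots(1-qt^{d-1})}{(1-t)\cdots(1-t^d)} .
\]
For positive integers $c_1,\dots,c_p$, let $G(c_1,\dots,c_p)$ be the coefficient of $z_1^{c_1}\cdots z_p^{c_p}$ in
\[
\prod_{i<j}\frac{(1-z_i/z_j)^2}{(1-qz_i/z_j)(1-q^{-1}z_i/z_j)}\ \prod_{i=1}^p\ \sum_{d\ge0}g_d(t^2)z_i^d ,\tag{6.1}
\]
expanded in powers of $z_i/z_j$ for $i<j$. This coefficient is a finite sum. For the empty sequence put $G:=1$.

\begin{note}{Theorem 6.1.}
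Let $u\in B_n$ have minimal length in its class, with positive cycles of lengths $\mu_1,\mu_2,\dots$ and negative cycles of lengths $\nu_1\le\dots\le\nu_l$. Then
\begin{multline*}
\sum_k\chi^k(T_u)t^k=q^{\sum_j(l-j)\nu_j}\prod_{i=1}^n(1-t^{2i})\prod_jg_{\mu_j}(t)\\
\times\sum_{U\subseteq\{1,\dots,l\}}(-Q)^{|U|}\,t^{|\nu_U|}\,G(\nu_U)\,G(\nu_{U^c}),
\end{multline*}
where $\nu_U$ is the subsequence indexed by $U$ and $|\nu_U|$ is its sum. For an element of minimal length in a class of $D_n$, the same formula holds with $Q=1$ and with the factor $1-t^{2n}$ replaced by $1-t^n$.
\end{note}

For example, a Coxeter element of $B_n$ gives $(1-Qt^n)\prod_{j=1}^{n-1}(1-qt^{2j})$.

\medskip
\pf By Theorem B, it suffices to compute the graded trace of $u\,e^{\Omega_u}$ on $P$ and multiply by $\prod_i(1-t^{d_i})$. The element $\Omega_u$ of type $D$ is that of type $B$ with $Q=1$, so we need only treat type $B$. By (4.1), we may conjugate $u$ so that its cycles occupy consecutive blocks of variables and its positive cycles involve no signs.

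Suppose that $\alpha_r$ involves a variable of a positive cycle. Then $\theta_u(r)=0$, unless $r$ is a transposition within that cycle. So each positive cycle splits off as a tensor factor, and by (4.4) it contributes $g_{\mu_j}(t)$. We may now assume that all cycles are negative, and that the $j$-th one ends at position $n_j:=\nu_1+\dots+\nu_j$. Put $n_0:=0$.

The least angle of a negative $d$-cycle is $1/(2d)$. The corresponding eigenvector has coordinates $\pm e^{\pi\ii b/d}$, $0\le b<d$, and no root of $B_d$ vanishes on it. Hence $\theta_u(r)=1/(2\nu_j)$ for each reflection $r\in B_{n_j}\setminus B_{n_{j-1}}$. It follows that
\[
\Omega_u=\sum_{j=1}^l\frac{Z_{n_j}-Z_{n_{j-1}}}{2\nu_j},\qquad
Z_b:=\sum_{r\in\Rf\cap B_b}h_r(1-r).
\]
The element $Z_b$ is central in $KB_b$. On the irreducible module indexed by a pair of partitions $(\lambda,\kappa)$ it acts by
\[
2|\kappa|\log Q+\bigl(b(b-1)-2c(\lambda)-2c(\kappa)\bigr)\log q,
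\]
where $c(\cdot)$ is the sum of the contents.

Apply the classical Murnaghan--Nakayama rule for $B_n$ to the last cycle, and iterate. We find that $\chi^{\lambda,\kappa}(u\,e^{\Omega_u})$ is a sum over all ways of building $(\lambda,\kappa)$ by adding rim hooks of sizes $\nu_1,\dots,\nu_l$ in turn. If the $j$-th hook has height $\mathrm{ht}$ and least content $c$, it contributes
\[
(-1)^{\mathrm{ht}}\,q^{\,n_{j-1}-c},
\]
with an extra factor $-Q$ when it is added to $\kappa$. (This recovers the rule of [HR] and [Pf].)

Let $E_d$ be the operator on symmetric functions which adds a rim hook of size $d$ to a Schur function, with coefficient $(-1)^{\mathrm{ht}}q^{-c}$. The graded multiplicity of $(\lambda,\kappa)$ in $P=\C[x]^{\otimes n}$ is
\[
s_\lambda(1,t^2,t^4,\dots)\,s_\kappa(t,t^3,t^5,\dots).
\]
Since $\sum_jn_{j-1}=\sum_j(l-j)\nu_j$, it remains to show that
\[
(E_{c_p}\cdots E_{c_1}1)(1,t^2,t^4,\dots)=G(c_1,\dots,c_p).\tag{6.2}
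\]

We use the vertex operator calculation familiar from the theory of Macdonald polynomials. Take variables $\xi_1,\dots,\xi_N$, and let $\tau_i$ replace $\xi_i$ by $\xi_i/q$. Write Schur functions as quotients of alternants, with Vandermonde denominator $\Delta$. Raising an exponent $e$ of the numerator by $d$ adds a rim hook of least content $e-N+1$. Therefore
\[
E_d=q^{N-1}\Delta^{-1}\Bigl(\sum_i\xi_i^d\tau_i\Bigr)\Delta
=\sum_i\xi_i^d\prod_{j\ne i}\frac{\xi_i-q\xi_j}{\xi_i-\xi_j}\ \tau_i .
\]
Put
\[
H(z):=\frac1{1-q}\prod_i\frac{1-qz\xi_i}{1-z\xi_i},
\]
and let $\Gamma_z$ be the substitution $p_b\mapsto p_b+(q^{-b}-1)z^{-b}$ on the power sums. For $d\ge1$ and a symmetric function $f$, the form $z^{-d-1}H(z)\Gamma_z(f)\,dz$ has no pole at infinity. Its residue at $1/\xi_i$ is minus the $i$-th term of $E_df$. Hence $E_df$ is the coefficient of $z^d$ in $H(z)\Gamma_z(f)$.

Since $(1-q^b)(q^{-b}-1)=q^b+q^{-b}-2$, the substitution $\Gamma_{z_j}$ multiplies $H(z_i)$ by the $(i,j)$ factor of (6.1). By the $q$-binomial theorem, $H(z)$ specializes at $\xi=(1,t^2,t^4,\dots)$ to $\sum_dg_d(t^2)z^d$. This proves (6.2). \qed

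\section{Final Remarks}

\subsection{The Randomized Operators}

The main theorem of [APR1] is stated also for a second action $\rho_2$ of type $A$, defined there in (1.2). That action does not preserve $I$. With $e_1=x_1+\dots+x_n$, its definition gives
\[
\rho_2(T_1)(x_1e_1)=q\,x_2e_1+(1-q)\,x_1x_2 .
\]
For $n\ge3$ the monomial $x_1x_2$ is a Schubert polynomial of $S_n$, so it is not in $I$. Thus equation (5.4) of [APR1] fails, and $\rho_2$ induces no action on $P/I$. Their results on (1.1) are unaffected.

The statement can be repaired as follows. Since $\rho_2$ is a deformation, Lemma 3.1 provides a degree-preserving operator $G$, reducing to the identity, which conjugates the action through $\Phi$ to $\rho_2$. The graded subspace $G(K\otimes I)$ is $\rho_2$-stable and reduces to $I$. The quotient by it has the characters $\chi^k$.

\subsection{Complex Reflection Groups}

Let $W$ be a finite complex reflection group. For a reflecting hyperplane $H=\ker\alpha_H$, let $e_H$ be the order of its pointwise stabilizer, and let $\varepsilon_{H,j}$ be the idempotent of this stabilizer for the character $\det^j$. Take parameters $h_{H,j}$, constant on $W$-orbits, and put
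\[
a_H:=e_H\sum_{j=0}^{e_H-1}h_{H,j}\,\varepsilon_{H,j},\qquad
\omega:=\frac1{2\pi\ii}\sum_Ha_H\frac{d\alpha_H}{\alpha_H}.
\]
By [BMR, \S4], the monodromy $\Phi$ factors through the Hecke algebra of $W$. It gives a degree-preserving action on $P$ satisfying (A1).

Define $\theta_u(H)$ and $\gamma_\varepsilon$ as before. The proof of Lemma 4.1 does not use the real structure, and so it yields the following.

\begin{note}{Proposition 7.1.}
For every $u\in W$, the braid $\gamma_\varepsilon$ has trace
\[
\chi\Bigl(u\exp\sum_H\theta_u(H)\,a_H\Bigr)
\]
in the deformation of any $W$-module with character $\chi$. In particular, this holds for each $R^k$.
\end{note}

\subsection{Probabilistic Aspects}

For $0<q_r\le1$, the function $p_u$ is a probability distribution on $W$. Start at $u$, and multiply on the right by each reflection $r$ at rate $\theta_u(r)\log(1/q_r)$. The generator of this walk is $\Omega_u$, so $p_u$ is its law at time $1$. Theorem 4.4 says that $\chi_q(T_u)$ is the expected value of $\chi$ under this law. In particular, the character table of $\HH$ is a stochastic matrix times the character table of $W$.

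\subsection{Open Problems}

Two features of type $A$ are not obtained here in general. First, the operators of Theorem 3.3 involve the denominator $|W|$. We do not know whether every Weyl group has an admissible action whose matrices in the Schubert basis lie over $\Z[q^{\pm1/2}]$.

Second, the weights (1.3) need not be monomials. By (4.1) and Claim 4.5, the elements $u$ and $\Omega_u$ are simultaneously diagonalizable on $R^k$. So $\chi^k(T_u)$ is a sum of $\dim R^k$ terms, each a root of unity times a monomial in the parameters. We know no natural way to match these terms with the elements of length $k$.

\end{document}
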